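\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,a4wide}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\def\om{\omega}
\def\eps{\varepsilon}
\def\OO{\mathcal O}
\def\ii{\mathrm i}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title[Cyclotomic matrices over algebraic integers]{Hermitian matrices of algebraic integers whose conjugates have all their eigenvalues in $[-2,2]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine all matrices of algebraic integers for which every Galois conjugate is Hermitian with eigenvalues in $[-2,2]$. The maximal indecomposable ones consist of toral and cylindrical families, the matrix $(2)$, and $28$ sporadic examples. We also find the maximal ones over each individual ring of coefficients. Finally we show that, for indecomposable matrices with at least three rows, the interval can be enlarged by an absolute constant without admitting any new example. No computer is used.
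\end{abstract}
\maketitle

\section{Introduction}
Let $A$ be a square matrix of algebraic integers. Its \emph{conjugates} are the matrices $\sigma(A)$, where $\sigma\in\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q)$ acts on each entry. We call $A$ \emph{cyclotomic} if every conjugate is Hermitian and has its eigenvalues in $[-2,2]$. By Kronecker's theorem \cite{K}, these eigenvalues then have the shape $\zeta+\zeta^{-1}$ with $\zeta$ a root of unity. Our purpose is to find all cyclotomic matrices, with no restriction on the field generated by their entries.

Smith \cite{Sm} solved this problem for adjacency matrices of graphs, and McKee and Smyth \cite{MS1} solved it over $\mathbb Z$. Taylor \cite{T1} and Greaves \cite{G1} then treated the imaginary quadratic rings, and Greaves \cite{G2} treated the real quadratic rings and their compositum. These extensions of Smith's theorem all rely in part on computer searches. Later McKee and Smyth \cite{MS3} dealt with symmetrizable integer matrices, whose symmetrizations again have square roots of integers as entries.

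Here we classify the cyclotomic matrices over all algebraic integers at once (Theorem \ref{T-all}), and over any given ring (Theorem \ref{T-ring}). There are two steps. We first prove directly that, with trivial exceptions, a cyclotomic matrix can be enlarged over the same ring until it satisfies $A^2=4I$. In \cite{MS1} this property was observed from the finished list. We then solve the equation $A^2=4I$.

Over $\mathbb Z$, a symmetric matrix of spectral radius below $2.00659$ is already cyclotomic \cite{MS2}; see \cite{T2,GT} for related results over imaginary quadratic rings. Over all algebraic integers there is no such gap for $1\times1$ or $2\times2$ matrices. We show that for all larger indecomposable matrices there is a gap, independent of both the order and the field (Theorem \ref{T-gap}).

All subgraphs below are induced subgraphs.

\section{Graphs, and maximal indecomposable matrices}
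Let $\mathbb K$ be the field of algebraic numbers $a$ such that $\sigma(\bar a)=\overline{\sigma(a)}$ for all $\sigma$. It is the union of all totally real and CM fields. Let $\OO$ be its ring of integers. A Hermitian matrix of algebraic integers has only Hermitian conjugates precisely when its entries lie in $\OO$.

Write $a\succeq0$ if all conjugates of $a$ are real and nonnegative. The \emph{weight} of $a\in\mathbb K$ is $|a|^2$. Weights are $\succeq0$, so $|a|\in\mathbb K$. By Kronecker's theorem, the elements of $\OO$ of weight $1$ are the roots of unity.

Throughout, $R$ is a subring of $\OO$ that contains $1$ and is closed under complex conjugation. We view a Hermitian matrix $A=(a_{vw})$ over $R$ as an \emph{$R$-graph} $G$, in which the set of neighbours of $v$ is $N(v)=\{w:a_{vw}\ne0\}$. A vertex $v$ is \emph{charged} if $a_{vv}\ne0$, and it is then one of its own neighbours. The matrix is \emph{indecomposable} if $G$ is connected.

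A matrix is cyclotomic if and only if all its components are. By interlacing, subgraphs of cyclotomic graphs are cyclotomic. An indecomposable cyclotomic $R$-matrix is \emph{maximal} (over $R$) if it is not a principal submatrix of a larger one.

The matrices in our theorems are finite. In the proofs we also allow infinite graphs, calling them cyclotomic when all their finite subgraphs are.

\section{Equivalence and switching}
\emph{Switching} replaces $A$ by $\Delta A\Delta^*$, where $\Delta$ is diagonal and its diagonal entries are elements of $\mathbb K$ of modulus $1$. Two indecomposable matrices are \emph{equivalent} if one is obtained from the other by switching, relabelling the vertices, negation and Galois conjugation.

For integer matrices this is the equivalence of \cite{MS1}. Over other rings it can be coarser than that of \cite{T1}, because $\Delta$ need not be integral. For instance, all the matrices $\sm{0&a\\ \bar a&0}$ with $a\in\OO$ and $|a|=2$ are equivalent.

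The \emph{pattern} of a matrix is the matrix of moduli of its entries.

\section{Main results}
Put
\[
s=\sqrt2,\quad p=\tfrac{\sqrt5+1}2,\quad q=\tfrac{\sqrt5-1}2,\quad \om=e^{2\pi\ii/3},\quad \alpha=\tfrac{-1+\sqrt{-7}}2,
\]
so that $pq=p-q=1$ and $p^2+q^2=3$.

For the infinite families, take vertices $1,1',\dots,k,k'$, with further vertices $0$ and $\infty$ where needed. Let $e_v$ be the coordinate vector of $v$, and set
\[
x_j=e_j+e_{j'},\quad y_j=e_j-e_{j'},\quad [x,y]=xy^*+yx^*,\quad L=\sum_{j=1}^{k-1}[y_j,x_{j+1}].
\]
For a root of unity $\zeta$, define
\begin{align*}
T_{2k}(\zeta)&=L+[\zeta y_k,x_1],& C_{2k}^{+\pm}&=L+x_1x_1^*\pm y_ky_k^*,\\
C_{2k+1}&=L+x_1x_1^*+[y_k,se_\infty],& C_{2k+2}&=L+[se_0,x_1]+[y_k,se_\infty].
\end{align*}
In each case the vectors that occur form an orthogonal basis, and all have length $s$. In this basis the matrix is twice a Hermitian unitary monomial matrix, so its square is $4I$.

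For the sporadic examples, let
\[
P(a,b,c)=\begin{pmatrix}a&c&b&0\\c&-a&0&b\\b&0&-a&-c\\0&b&-c&a\end{pmatrix},\qquad
Q(a,b,c)=\begin{pmatrix}0&c&b&-\ii a\\c&0&-\ii a&b\\b&\ii a&0&-c\\ \ii a&b&-c&0\end{pmatrix},
\]
both of which have square $(a^2+b^2+c^2)I$, and let
\[
W(a)=\begin{pmatrix}a&0&1&1\\0&-a&1&-1\\1&1&0&-a\\1&-1&-a&0\end{pmatrix},
\]
which has square $(a^2+2)I$. Let $F=(\om^{jk})_{0\le j,k\le2}$, let $E$ consist of the first two rows of $F$, and let $\Pi$ be the permutation matrix of $j\mapsto-j\bmod3$. Define
\[
S_3=\begin{pmatrix}q&1&p\\1&-p&q\\p&q&-1\end{pmatrix},\quad
U=\begin{pmatrix}\alpha&1&1\\1&\alpha&1\\1&1&\alpha\end{pmatrix},\quad
V=\begin{pmatrix}p&q&1\\q&p\om&\om^2\\1&\om^2&-p-q\om^2\end{pmatrix},
\]
\[
S_4=\begin{pmatrix}1&1&1&1\\1&-p&0&q\\1&0&q&-p\\1&q&-p&0\end{pmatrix},\qquad
S_4'=\begin{pmatrix}0&1+\ii&1&1\\1-\ii&0&1&-1\\1&1&-1&\ii\\1&-1&-\ii&1\end{pmatrix},
\]
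\[
S_5=\begin{pmatrix}I&E\\E^*&2I-E^*E\end{pmatrix},\quad
S_6=\begin{pmatrix}I&F\\F^*&-I\end{pmatrix},\quad
S_6'=\begin{pmatrix}\Pi&F\\F^*&-\Pi\end{pmatrix}.
\]
Let $S_7=(c_{j+k})_{j,k\bmod7}$, where $(c_0,\dots,c_6)=(-1,1,1,0,1,0,0)$. Let $S_8$, $S_8'$, $S_8''$ be $\sm{M&I\\I&-M}$ with $M=P(1,1,1)$, $W(1)$, $Q(1,1,1)$ respectively. Finally, write $\widehat B=\sm{0&B\\B^*&0}$.

\begin{theorem}[{``All algebraic integers, $[-2,2]$''}]\label{T-all}
Up to equivalence, the maximal indecomposable cyclotomic matrices over $\OO$ are exactly the following:
\begin{enumerate}
\item[(i)] $T_{2k}(\zeta)$, for $k\ge1$ and $\zeta$ a root of unity, with $\zeta\ne\pm1$ if $k\le2$;
\item[(ii)] $C_{2k}^{++}$ and $C_{2k}^{+-}$ for $k\ge2$; $C_n$ for $n=3$ and $n\ge5$; and the matrix $(2)$;
\item[(iii)] the seventeen matrices
\begin{gather*}
P(1,p,q),\ P(p,q,1),\ Q(1,p,q),\ P(s,1,1),\ P(1,1,s),\ Q(s,1,1),\ W(s),\\
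S_3,\ S_4,\ S_4',\ S_5,\ S_6,\ S_6',\ S_7,\ S_8,\ S_8',\ S_8'';
\end{gather*}
\item[(iv)] the eleven matrices $\widehat B$, where $B$ is one of
\begin{equation}\label{E-cores}
S_3,\ U,\ V,\ P(1,p,q),\ P(s,1,1),\ S_4,\ S_4',\ S_5,\ S_6,\ S_7,\ S_8.
\end{equation}
\end{enumerate}
Each indecomposable cyclotomic matrix is a principal submatrix of a maximal one.
\end{theorem}

Direct multiplication shows that all these matrices have square $4I$. The $28$ matrices in (iii) and (iv) are pairwise inequivalent, as their patterns show. None is equivalent to a matrix in (i) or (ii), where any row with three or more nonzero entries has the same pattern as another row.

The graphs $S_{14}$ and $S_{16}$ of \cite{MS1} are $\widehat{S_7}$ and $\widehat{S_8}$. The matrices in (ii), those in (i) for a few $\zeta$ of small order, and $26$ of the sporadic examples occur in \cite{MS1,T1,G1,G2}. The other two sporadic examples are $Q(1,p,q)$ and $\widehat V$.

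\begin{theorem}[{``Any ring, $[-2,2]$''}]\label{T-ring}
The maximal indecomposable cyclotomic matrices over $R$ are exactly the following:
\begin{enumerate}
\item[(i)] the $R$-matrices equivalent to a matrix in Theorem \ref{T-all};
\item[(ii)] the cyclotomic $R$-matrices $(a)$ and $\sm{0&a\\ \bar a&0}$ for which $|a|^2\notin\{1,2,p^2,q^2\}$ and $4-|a|^2$ is not the weight of an element of $R$.
\end{enumerate}
Each indecomposable cyclotomic $R$-matrix is a principal submatrix of one of these.
\end{theorem}

For $R=\mathbb Z$ case (ii) is empty, and we recover Theorems 1--3 of \cite{MS1}.

\begin{theorem}[{``All algebraic integers, $[-2-\eta,2+\eta]$''}]\label{T-gap}
There is an absolute constant $\eta>0$ with the following property. Let $A$ be an indecomposable matrix of algebraic integers with at least three rows. If every conjugate of $A$ is Hermitian with eigenvalues in $[-2-\eta,2+\eta]$, then $A$ is cyclotomic.
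\end{theorem}

\section{Simplifications}
The first lemma is a form of Gordan's classical result on the equation $1+\cos\theta_1+\cos\theta_2+\cos\theta_3=0$. The \emph{mean} of an algebraic number is the average of its conjugates.

\begin{lemma}\label{L-parts}
Suppose that $4$ is written as a sum of three or more totally positive algebraic integers. Then, up to order, the summands are $(1,1,1,1)$, $(2,1,1)$ or $(p^2,q^2,1)$.
\end{lemma}
\begin{proof}
By Kronecker's theorem each summand is $2+\zeta+\zeta^{-1}$, with $\zeta$ of some order $m\ne2$. Its mean is $2+2\mu(m)/\varphi(m)$. This is $1$ for $m=3$, when the summand is $1$. It is $3/2$ for $m=5$, when the summand is $p^2$ or $q^2$. Otherwise it exceeds $3/2$.

The means add up to $4$. So either all but at most one of the summands equal $1$, or there are three summands, with means $1$, $3/2$, $3/2$.
\end{proof}

Write $r_v$ for row $v$ of $A$, and put
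\[
D=4I-A^2,\qquad \delta_v=D_{vv}=4-\sum_w|a_{vw}|^2.
\]
Call $v$ \emph{full} if $\delta_v=0$. Call $G$ \emph{admissible} if $\delta_v\succeq0$ for all $v$, and the row of each full vertex is orthogonal to all other rows. In an admissible graph, Lemma \ref{L-parts} applies to the nonzero weights in $r_v$, together with $\delta_v$ if this is nonzero. In particular $|N(v)|\le4$.

For $0\le\eps\le1/5$, call $G$ \emph{$\eps$-cyclotomic} if $\sigma(D)+\eps I$ is positive semidefinite for all $\sigma$. Thus $0$-cyclotomic means cyclotomic. Positive values of $\eps$ are needed only for Theorem \ref{T-gap}.

\begin{lemma}\label{L-adm}
Every cyclotomic graph is admissible. So is every finite connected $\eps$-cyclotomic graph with at least three vertices.
\end{lemma}
\begin{proof}
Suppose that $G$ is finite. All conjugates of $\delta_v$ are at least $-\eps$, which gives $\delta_v\succeq0$ if $\eps=0$. For $\eps>0$, suppose first that $r_v$ has at least two nonzero entries.

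If one of them has weight $1$, the sum of the other weights has its conjugates in $(0,3.2]$. This sum has the form $2+\zeta+\zeta^{-1}$. As $2+2\cos(2\pi/7)>3.2$, its conjugates are at most $3$, and so $\delta_v\succeq0$.

If none has weight $1$, we use Siegel's theorem \cite{Si} that a totally positive algebraic integer other than $1$ has mean at least $3/2$. It shows that $\delta_v$ has mean at most $1$. If $\delta_v\ne0$, the average of $x-\log|x|$ over the conjugates of $\delta_v$ is therefore at most $1$. But this function is at least $1$ for $x>0$, and exceeds $1$ on $[-1/5,0)$. So again $\delta_v\succeq0$.

If $r_v$ has just one nonzero entry $a_{vw}$, then $r_w$ has at least two, because $G$ is connected with at least three vertices. Hence $\delta_v\succeq0$ follows from $\delta_w\succeq0$.

If $v$ is full, a $2\times2$ minor of $\sigma(D)+\eps I$ gives $|\sigma(D_{vw})|^2\le\eps(4+\eps)<1$ for all $\sigma$. So the algebraic integer $D_{vw}$ is zero, as required.

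For an infinite cyclotomic graph, apply this to its finite subgraphs.
\end{proof}

In particular an infinite connected cyclotomic graph is countable, and each of its conjugates is a self-adjoint operator of norm at most $2$ on $\ell^2$.

\section{Growing cyclotomic graphs}
\subsection{Adding a vertex}
An \emph{opening} in an $R$-graph is one of the following, where $b$ denotes a nonzero finitely supported vector over $R$:
\begin{enumerate}
\item[(a)] a vertex $v$ with $\delta_v\in\{1,p^2,q^2\}$;
\item[(b)] a vector $b$ with $Ab=0$ and $4-b^*b\succeq0$;
\item[(c)] a vector $b$ with $A^2b=b$ and $b^*b=2$.
\end{enumerate}
Its \emph{site} is $\{v\}$ in case (a), and the support of $b$ otherwise. The construction for (a) below comes from compressing Halmos's unitary dilation \cite{H} of $A/2$.

\begin{lemma}\label{L-add}
Given an opening in a cyclotomic $R$-graph, one can add a vertex, adjacent to some vertex of its site, so as to obtain a cyclotomic $R$-graph. For a finite $\eps$-cyclotomic graph with $2000\eps\le1/5$, the same construction gives a $2000\eps$-cyclotomic graph.
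\end{lemma}
\begin{proof}
The new matrix will be $A'=\sm{A&b\\b^*&c}$.

In case (a), write $\delta_v=t^2$ with $t\in\{1,p,q\}$. As $p=p^2-1$ and $q=1-q^2$, the number $t$ is a unit of $R$. Put
\[
x=t^{-1}e_v,\qquad b=Dx,\qquad c=-x^*ADx.
\]
Then $b_v=t\ne0$ and $x^*Dx=1$, so that $(I-xb^*)^*D(I-xb^*)=D-bb^*$. Since $A$ commutes with $D$,
\[
(D-bb^*)Ax=Ab+cb,\qquad x^*A(D-bb^*)Ax=4-b^*b-c^2.
\]
These identities say that
\[
4I-A'^2=M^*DM,\qquad\text{where } M=(I-xb^*)\begin{pmatrix}I&-Ax\end{pmatrix}.
\]
This persists under every $\sigma$. In each conjugate $\|x\|\le p$, $\|D\|\le4$ and $\|A\|^2\le4.2$. Hence $\|M\|^2\le(1+4p^2)^2(1+4.2p^2)<2000$, and both assertions follow.

In cases (b) and (c) take $c=0$, and work in any conjugate. The span $Z$ of $b$ and $Ab$ is $A$-invariant, and $A$ has norm $\lambda$ on it, where $\lambda=0$ in case (b) and $\lambda=1$ in case (c). In both cases $\|b\|^2\le2(2-\lambda)$. So for $z\in Z$ and $t\in\mathbb C$, the Hermitian form of $A'$ at $(z,t)$ has modulus at most
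\[
\lambda\|z\|^2+2\|b\|\|z\||t|\le2(\|z\|^2+|t|^2).
\]
On the orthogonal complement of the invariant space $Z\oplus\mathbb C$, the matrix $A'$ acts as $A$ does. Hence $\|A'\|\le\max(2,\|A\|)$.
\end{proof}

\subsection{Finding an opening}
\begin{lemma}\label{L-key}
Let $j$ be a full vertex of an admissible $R$-graph, and suppose that some neighbour of $j$ is not full. Then there is an opening whose site lies within distance $3$ of $j$.
\end{lemma}
\begin{proof}
Suppose not. By Lemma \ref{L-parts} and the absence of (a), the row of a non-full vertex within distance $3$ of $j$ has either one nonzero entry, or exactly two, both of weight $1$.

Call a nontrivial relation $\sum c_vr_v=0$ \emph{short} if $c_v\in R$ and $4-\sum|c_v|^2\succeq0$. By the absence of (b), there is no short relation among the rows within distance $3$ of $j$. In particular, for distinct $v,w\in N(j)$ the rows $r_v$ and $r_w$ are not proportional, since $a_{wj}r_v-a_{vj}r_w=0$ would be short.

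For $v\in N(j)$ put $t_v=a_{jv}r_v$. Writing coordinate vectors as rows, the fullness of $j$ gives
\begin{equation}\label{E-sum}
\sum_{v\in N(j)}t_v=4e_j.
\end{equation}
If $v$ is not full, then either $t_v$ is a multiple of $e_j$, or $t_v=e_j+u_ve_{k(v)}$ with $k(v)\ne j$ and $u_v\in R$ a root of unity.

\emph{Case 1: no neighbour of $j$ is full.} Then $|N(j)|\ge2$, and at most one $t_v$ is a multiple of $e_j$. So some vertex $k$ occurs as a $k(v)$. By \eqref{E-sum}, the numbers $u_v$ with $k(v)=k$ add up to zero.

If there are three of them, they are $u,u\om,u\om^2$, and $\sum_{k(v)=k}u_vt_v=0$ is a short relation. If there are two or four, then two of them are opposite, so two of the $t_v$ add up to $2e_j$. By \eqref{E-sum} so do the remaining $t_v$, and subtraction gives a short relation.

\emph{Case 2: $j$ has a full neighbour $f$} (possibly $f=j$). For non-full $v\in N(j)$, the row $r_v$ is orthogonal to $r_f$. Hence it has two nonzero entries, $k(v)\in N(f)$, and $k(v)$ determines $r_v$ up to a scalar. So the $k(v)$ are distinct.

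Take the inner product of \eqref{E-sum} with one such $t_v$. On the left, $v$ contributes $2$, each other non-full vertex contributes $1$, and the full vertices contribute $0$. So $j$ has exactly three non-full neighbours $v_1,v_2,v_3$. With $k_m=k(v_m)$, we have $N(f)=\{j,k_1,k_2,k_3\}$. The vector
\[
z=t_{v_1}-t_{v_2}=u_{v_1}e_{k_1}-u_{v_2}e_{k_2}
\]
is orthogonal to $r_f$.

Suppose that $k_1$ is full. It has the full neighbour $f$ and the non-full neighbour $v_1$, and all its neighbours are within distance $3$ of $j$. So the argument just given applies with $k_1$ in place of $j$, and yields a row with support $\{k_1,k_2\}$, having entries of weight $1$ and orthogonal to $r_f$. This row is $z$ times a root of unity in $R$, which gives a short relation.

Thus $k_1$ is not full, and similarly neither is $k_2$. So $N(k_1)=\{f,v_1\}$ and $N(k_2)=\{f,v_2\}$. Define $b$ by $b^*=a_{jv_1}e_{v_1}-a_{jv_2}e_{v_2}$, so that $b^*A=z$. The entries of $zA$ are the inner products of $z$ with the rows of $A$. These are $a_{jv_1}$ at $v_1$, $-a_{jv_2}$ at $v_2$, and zero elsewhere. Hence $b^*A^2=b^*$, and $b$ is an opening of type (c). This is a contradiction.
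\end{proof}

\subsection{Reduction to $A^2=4I$}
\begin{proposition}\label{P-grow}
The matrices of Theorem \ref{T-ring}(ii) are maximal. Every connected cyclotomic $R$-graph is a subgraph either of one of them, or of a connected $R$-graph, possibly infinite, with $A^2=4I$.
\end{proposition}
\begin{proof}
Consider first an indecomposable cyclotomic matrix $(a)$ or $\sm{0&a\\ \bar a&0}$ with $|a|\ne2$. If it can be enlarged, then by admissibility $4-|a|^2-|b|^2\succeq0$ for some nonzero $b\in R$. Conversely, such a $b$ gives the enlargement $\sm{a&b\\ \bar b&-a}$, or the three-vertex path with entries $a$ and $b$. By Lemma \ref{L-parts}, such a $b$ exists exactly when $4-|a|^2$ is the weight of an element of $R$, or $|a|^2\in\{1,2,p^2,q^2\}$ (take $b=1$). This proves the first assertion.

By Zorn's lemma, any connected cyclotomic $R$-graph lies in one, say $G$, that has no connected cyclotomic enlargement over $R$, finite or infinite. By Lemma \ref{L-add}, $G$ has no opening. By Lemma \ref{L-key}, either all its vertices are full, in which case $A^2=4I$, or none is.

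Suppose that none is. Each row then has at most one nonzero entry, or exactly two of weight $1$. If no row has two, the first paragraph shows that $G$ is as in Theorem \ref{T-ring}(ii). Otherwise, by connectedness, all nonzero entries have weight $1$.

In this last case add a new vertex $v'$ for each $v$. Assign to the neighbours $w$ of $v$ distinct vectors $z_{vw}\in\{e_v+e_{v'},e_v-e_{v'}\}$, and put
\[
A'=\sum_v\sum_{w\in N(v)}a_{vw}z_{vw}z_{wv}^*.
\]
The $z_{vw}$ are mutually orthogonal and have length $s$, so every conjugate of $A'$ has norm $2$. As $A'$ is indecomposable and properly contains $A$, we have a contradiction.
\end{proof}

\section{Graphs with $A^2=4I$}\label{S-square}
In this section $G$ is a connected $\OO$-graph, possibly infinite, with $A^2=4I$. If $G$ is bipartite (and so uncharged), write $A=\widehat B$. Otherwise put $B=A$. We call $B$ the \emph{core} of $G$. In both cases $BB^*=4I$ and $B^*B=4I$. We first find the possible cores, and then decide which of them can be made Hermitian.

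Let $\Gamma$ be the bipartite graph on the rows and columns of $B$, with an edge for each nonzero entry, labelled by its modulus. It is connected. Hence a submatrix in which every row and column has total weight $4$ is all of $B$; we then say that $B$ \emph{closes up}.

To \emph{scale} $B$ is to multiply its rows and columns by elements of $\mathbb K$ of modulus $1$. A pattern is \emph{rigid} if it determines the core up to scaling and complex conjugation. In this section $r_1,r_2,\dots$ and $c_1,c_2,\dots$ are rows and columns of $B$, and $r\sim(\dots)$ lists the moduli of the entries of $r$ in $c_1,c_2,\dots$. Patterns of cores are named up to permutations of rows and of columns.

\subsection{Small cores}
\begin{lemma}\label{L-small}
If $B$ has at most two rows, then $A$ is equivalent to $(2)$, $T_2(\zeta)$ or $T_4(\zeta)$, with $\zeta\ne\pm1$. Otherwise the nonzero moduli in each row and column of $B$ are, up to order, $(1,1,1,1)$, $(s,1,1)$, $(s,s)$ or $(p,q,1)$.
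\end{lemma}
\begin{proof}
Suppose that a nonzero entry has weight $w\notin\{1,2,p^2,q^2\}$. If $w=4$ then $B$ is $1\times1$. If not, Lemma \ref{L-parts} shows that its row and column each have exactly one more nonzero entry, of weight $4-w$. By orthogonality the fourth corner has weight $w$, so $B$ closes up and is $2\times2$. With Lemma \ref{L-parts}, this gives the second assertion.

If $B$ has at most two rows, then after switching $A$ is $(\pm2)$, or $M$, or $\widehat M$, where $M=\sm{a&b\\b&-a}$ is real, $a^2+b^2=4$ and $b>0$. In the last case we may take $a>0$. By Kronecker's theorem we can write $a=\zeta+\bar\zeta$ in the second case, and $a=|1+\zeta|$ in the third. These are the values given by $T_2(\zeta)$ and $T_4(\zeta)$.
\end{proof}

For the rest of this section $B$ has at least three rows.

\subsection{Golden entries}
\begin{lemma}\label{L-golden}
If $B$ has an entry of modulus $p$ or $q$, then it has the pattern of $S_3$, $V$, $P(1,p,q)$ or $S_4$. These patterns are rigid.
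\end{lemma}
\begin{proof}
Let $c_1$ have moduli $p,q,1$ in $r_1,r_2,r_3$, and scale so that $r_1=(p,q,1)$. A vanishing inner product cannot have exactly one nonzero term, and if it has exactly two then they have equal moduli. Applied to $r_1$ and $r_2$, this leaves the four cases below.

Let $r_3$ have moduli $x,y$ in $c_2,c_3$. The terms of its inner product with $r_1$ have moduli $p,qx,y$. Also $x\in\{0,1,p\}$, because $c_2$ already contains $q$. So
\begin{equation}\label{E-g1}
(x,y)\in\{(0,p),(p,q),(1,1),(1,s)\}.
\end{equation}
Similarly, the moduli of $r_3$ in the columns where $r_2$ has moduli $p$ and $1$ are
\begin{equation}\label{E-g2}
(0,q),\ (q,p),\ (1,1)\ \text{ or }\ (1,s).
\end{equation}
Note also that a triangle with sides $p,q,1$ is degenerate. So a vanishing sum of three terms with these moduli is a multiple of $p-q-1$.

\emph{Case 1: $r_2\sim(q,1,p)$.} The entries already in $c_2$ and $c_3$ exclude all of \eqref{E-g1} except $r_3\sim(1,p,q)$. So $B$ closes up, with the pattern of $S_3$. Orthogonality to $r_1$ determines $r_2$ and $r_3$ up to scalars.

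\emph{Case 2: $r_2\sim(q,p,1)$.} Up to scaling and complex conjugation, $r_2=(q,p\om,\om^2)$. By \eqref{E-g1} and \eqref{E-g2}, $(x,y)$ is $(1,1)$ or $(1,s)$. In the first case $r_3$ begins with a multiple of $(1,-1,-1)$, which is not orthogonal to $r_2$. In the second $B$ closes up, with the pattern of $V$, and $r_1,r_2$ determine $r_3$ up to a scalar.

\emph{Case 3: $r_2\sim(q,p,0,1)$.} Scale so that $r_2=(q,-p,0,1)$. By \eqref{E-g1} and \eqref{E-g2}, $r_3\sim(1,1,1,1)$ or $r_3\sim(1,0,p,q)$. In the first case $r_3$ scales to $(1,-1,-1,z)$, and orthogonality to $r_2$ gives $|z|=p+q$, which is absurd. So $r_3$ scales to $(1,0,-p,-q)$. The last nonzero entry of $c_2$ has modulus $1$, and lies in a new row. By orthogonality to $r_1$ and $r_2$, this row scales to $(0,1,-q,p)$. So $B$ closes up, with the pattern of $P(1,p,q)$.

\emph{Case 4: $r_2\sim(q,0,1,p)$.} Scale so that $r_2=(q,0,-1,p)$. As $c_3$ has two entries of modulus $1$, we have $y\notin\{p,q\}$. Then \eqref{E-g1} and \eqref{E-g2} give $r_3\sim(1,1,1,1)$, so $r_3$ scales to $(1,-1,-1,-1)$. The last nonzero entry of $c_3$ has modulus $1$, and lies in a new row. By orthogonality to $r_1$ and $r_2$, this row scales to $(0,-p,1,q)$. So $B$ closes up, with the pattern of $S_4$.
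\end{proof}

In the next two subsections all nonzero entries have modulus $1$ or $s$.

\subsection{Bricks and ladders}
A \emph{brick} is a $2\times2$ submatrix of rank one with entries of modulus $1$, or a $1\times2$ or $2\times1$ submatrix with entries of modulus $s$. Call $G$ a \emph{ladder} if its vertices can be partitioned into \emph{cells} of size $1$ or $2$ so that:
\begin{itemize}
\item for cells $X$ and $Y$, possibly equal, the block $A[X,Y]$ is zero or a brick;
\item if $|X|=1$, exactly one block $A[X,Y]$ is nonzero;
\item if $|X|=2$, exactly two are, and their column spaces are orthogonal.
\end{itemize}
The cells of a ladder form a cycle of length at least $3$, or a finite or infinite path. Each end of the path is either a cell of size $1$, or a cell $X$ with $A[X,X]\ne0$. Cells of these two kinds occur nowhere else.

\begin{lemma}\label{L-ladder}
If $B$ contains a brick, then $G$ is a ladder. If also $G$ is finite, then $A$ is equivalent to a matrix in Theorem \ref{T-all}(i) or (ii).
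\end{lemma}
\begin{proof}
Let $B[X,Y]$ be a brick. If $|X|=1$, its row has no other nonzero entries. If $|X|=2$, the brick contributes $\sm{2&2u\\2\bar u&2}$, with $|u|=1$, to the Gram matrix $4I$ of the two rows. The remaining entries therefore contribute $\sm{2&-2u\\-2\bar u&2}$. So the nonzero ones form a second brick $B[X,Y']$, whose column space is orthogonal to that of the first. The same holds with rows and columns exchanged. By connectedness, every nonzero entry of $B$ lies in a brick.

Suppose first that $B$ is $4\times4$ with no zero entry. If $B=A$, two diagonal entries are equal, and we can choose the brick with $X=Y$. Whether or not $B=A$, the sets $X$, $Y$ and their complements serve as cells.

Otherwise take as cells the classes of rows, and of columns, that have the same support. When $B=A$ these two partitions agree. It suffices to show that the rows $X$ of any brick form a cell, the argument for columns being the same. These rows have the same support, by the first paragraph. Suppose that a further row has this support too.

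If $|X|=1$, then $B$ closes up as a $2\times2$ matrix, which has been excluded. If $|X|=2$, then $|Y|=|Y'|=2$, since a brick with one column exhausts that column. So we have three orthogonal rows supported on four columns. Each of these columns has one more nonzero entry, and the Gram matrix of their remaining parts has rank one. So those four entries lie in one row, and $B$ is $4\times4$ with no zero entry. This too has been excluded. Thus $G$ is a ladder.

Now let $G$ be finite, and number its cells of size $2$ in order. Switching at one vertex of the $j$th cell, we can arrange that its two column spaces are spanned by $x_j$ and $y_j$, with $y_j$ belonging to the block that leads forward. The block between consecutive cells is then $y_jx_{j+1}^*$ times a scalar of modulus $1$. By switching whole cells we make these scalars $1$ along a path, and likewise for cells of size $1$. A nonzero diagonal block is Hermitian, so is $\pm x_1x_1^*$ or $\pm y_ky_k^*$.

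Up to negation and reversal, a path of cells therefore gives $C_{2k}^{+\pm}$ or $C_n$. For a cycle, one scalar $\zeta$ remains. It is the product of the entries round the cycle $1,2,\dots,k$, and such products are unchanged by switching. So $\zeta$ is a root of unity, and we have $T_{2k}(\zeta)$.
\end{proof}

\subsection{Cores without bricks}
\begin{lemma}\label{L-root2}
If $B$ has no brick, but has an entry of modulus $s$, then it has the pattern of $U$, $P(s,1,1)$ or $S_4'$. These patterns are rigid.
\end{lemma}
\begin{proof}
Scale so that $r_1$ and $c_1$ both begin $(s,1,1)$. By orthogonality, each row and column of the block on $r_2,r_3$ and $c_2,c_3$ adds up to $-s$. So this block is $\sm{x&y\\y&x}$ with $x+y=-s$. The moduli of $x$ and $y$ determine them up to complex conjugation, and up to order they are $(s,1)$, $(s,0)$ or $(1,1)$. In the first case $B$ closes up, with the pattern of $U$.

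In the other cases $|x|^2+|y|^2=2=|x+y|^2$, so $x\bar y+\bar xy=0$. The first three columns then contribute $1$ to the inner product of $r_2$ and $r_3$. Each of these rows has one more nonzero entry, so these two entries lie in one column and are opposite. The same holds for $c_2$ and $c_3$. After scaling, $B$ contains
\[
\begin{pmatrix}s&1&1&0\\1&x&y&1\\1&y&x&-1\\0&1&-1&z\end{pmatrix}.
\]
Orthogonality gives $z=\bar y-\bar x$, which has modulus $s$. So $B$ closes up, with the pattern of $P(s,1,1)$ or $S_4'$.
\end{proof}

For finite $B$, the matrices in the next lemma are those in the classification of unit weighing matrices of weight $4$ by Best, Kharaghani and Ramp \cite{BKR}; see also Wissing and van Dam \cite{WD} for the uncharged Hermitian ones. We give a proof because we need rigidity, and must allow $B$ to be infinite. Two rows \emph{share} a column if both are nonzero there, and similarly for columns.

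\begin{lemma}\label{L-unit}
If $B$ has no brick, and all its nonzero entries have modulus $1$, then it has the pattern of $S_5$, $S_6$, $S_7$ or $S_8$. These patterns are rigid.
\end{lemma}
\begin{proof}
Suppose that two rows share four columns. After scaling and reordering they are $(1,1,1,1)$ and $(1,-1,u,-u)$, where $u$ is not real because there is no brick. Another row that meets these columns restricts to
\[
a(1,1,-1,-1)+b(1,-1,-u,u).
\]
Here $ab\ne0$, or there would be a brick in the first two columns. The four numbers $|a\pm b|$, $|a\pm ub|$ are $0$ or $1$, and the two pairs have the same sum of squares. If all are $1$, then $b/a$ and $ub/a$ are both purely imaginary. If not, both are $\pm1$. Either way $u$ is real, a contradiction. Likewise no two columns share four rows.

Suppose next that two rows share three columns. Up to scaling and complex conjugation, $r_1=(1,1,1,1,0)$ and $r_2=(1,\om,\om^2,0,1)$. By orthogonality, any two of $c_1,c_2,c_3$ share exactly one more row, in which their entries have the same ratio as in $(1,\om^2,\om)$.

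If one row serves all three pairs, then $B$ contains $F$. As the rows of $F$ are orthogonal, their fourth nonzero entries lie in distinct columns, and similarly for the columns of $F$. After scaling, $B$ contains $\sm{F&I\\I&Z}$, and orthogonality gives $Z=-F^*$. So $B$ closes up, with the pattern of $S_6$.

Otherwise there are three distinct rows, each beginning with $(1,\om^2,\om)$ with one entry replaced by $0$. Orthogonality to $r_1$ and $r_2$ determines their entries in $c_4$ and $c_5$, which have modulus $1$. So $B$ closes up, with the pattern of $S_5$. The case of two columns sharing three rows follows by transposition.

We may now assume that any two rows share $0$ or $2$ columns, and any two columns share $0$ or $2$ rows. Let $r_0$ be supported on $c_1,\dots,c_4$. Each pair $c_a,c_b$ shares one more row $r_{ab}$. These six rows are distinct, and they complete $c_1,\dots,c_4$. Regard them as the edges of $K_4$.

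Any further column that meets one of these rows shares $0$ or $2$ rows with each $c_a$, and so picks out a triangle or a quadrilateral of $K_4$. Each pair of adjacent edges is picked out by exactly one such column. A triangle and a quadrilateral always have two adjacent edges in common. Hence the further columns correspond either to the three quadrilaterals, or to the four triangles.

In the first case $B$ closes up with order $7$. In the second, each of the four new columns needs one more entry, and any two of them so far share exactly one row. So the four entries lie in one row, and $B$ closes up with order $8$. As $S_7$ and $S_8$ satisfy our present assumptions, these two patterns are theirs.

Finally, in a $2\times2$ submatrix without zeros the rows are orthogonal, so three of its entries determine the fourth. Scale the nonzero entries of $r_0$ to $1$, and scale one entry to $1$ in each further row or column as it is introduced above. This rule then determines all other entries, which proves rigidity.
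\end{proof}

\subsection{Hermitian cores}
We have shown that either $G$ is a ladder, or $B$ has one of the eleven rigid patterns in \eqref{E-cores}. In the latter case, if $G$ is bipartite then scaling $B$ amounts to switching $A$, and we obtain Theorem \ref{T-all}(iv). It remains to treat the case $B=A$.

\begin{lemma}\label{L-herm}
If $G$ is neither bipartite nor a ladder, then $A$ is equivalent to a matrix in Theorem \ref{T-all}(iii).
\end{lemma}
\begin{proof}
We first show that the pattern of $A$ determines its equivalence class. Let $A'$ be Hermitian, with the same pattern and with square $4I$. By rigidity, after switching and possibly complex conjugation we have $A'=\Delta A$, with $\Delta=\operatorname{diag}(d_v)$ unitary. As both matrices are Hermitian, $d_v=\bar d_w$ whenever $a_{vw}\ne0$. Since $G$ is connected and has a closed walk of odd length, $\Delta=\pm I$.

So we need only list the symmetric patterns that can occur, up to relabelling the vertices. Transposition is an involutory automorphism $\theta$ of the labelled graph $\Gamma$, exchanging its two sides. The pattern of $A$ is the quotient of $\Gamma$ by $\theta$, and so depends only on the conjugacy class of $\theta$. We take the cores in turn.

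\emph{The cores $U$ and $V$.} An odd number of entries have modulus $s$, so an odd number of diagonal entries are $\pm s$. The other diagonal entries lie in $\mathbb Z[p]$. This is impossible, as the trace of $A$ is an integer.

\emph{The cores $S_3$ and $S_4$.} A symmetric Latin square of order $3$ has each symbol once on its diagonal, and is determined by that diagonal. So the first core gives only the pattern of $S_3$. For the second, the row and the column without zeros belong to the same vertex. Deleting it leaves a symmetric Latin square on $p,q,0$, so we get only the pattern of $S_4$.

\emph{The core $S_4'$.} Write $A=\sm{M_1&H\\H^*&M_2}$, placing last the two vertices whose rows have no zeros. Then $M_1$ is diagonal or antidiagonal, with entries of modulus $s$. From $A^2=4I$ we get $HH^*=2I$ and $M_2=-\frac12H^*M_1H$. If $M_1$ were diagonal, the diagonal entries of $M_2$ would equal $-\frac12\operatorname{tr}M_1\in\{0,\pm s\}$, whereas they are $\pm1$. So $A$ has the pattern of $S_4'$.

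\emph{The cores $P(1,p,q)$, $P(s,1,1)$ and $S_8$.} Here $\Gamma$ is the cube on $\mathbb F_2^3$ or $\mathbb F_2^4$, with its directions labelled $(1,p,q)$, $(s,1,1)$ or $(1,1,1,1)$. So $\theta(x)=\pi x+t$, where $\pi$ permutes equally labelled coordinates, $\pi^2=1$, $\pi t=t$, and $t$ has an odd number of nonzero coordinates. Conjugating by a translation, we may suppose that $t$ vanishes on the coordinates moved by $\pi$. The remaining possibilities, up to conjugacy, are as follows, each with a matrix that realises it.
\[
\begin{array}{c|c|c|c}
\text{labels}&\pi&t&\text{matrices}\\ \hline
(1,p,q)&1&100,\ 010,\ 001,\ 111&P(1,p,q),\ P(p,q,1),\ P(-q,-p,1),\ Q(1,p,q)\\
(s,1,1)&1&100,\ 010,\ 111&P(s,1,1),\ P(1,1,s),\ Q(s,1,1)\\
(s,1,1)&(23)&100&W(s)\\
(1,1,1,1)&1&1000,\ 1110&S_8,\ S_8''\\
(1,1,1,1)&(23)&1000&S_8'
\end{array}
\]
The matrix $P(-q,-p,1)$ is a conjugate of $P(p,q,1)$.

For the next two cores, note that distinct adjacent charged vertices have opposite charges, since there is no brick.

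\emph{The core $S_5$.} The zeros of $A$ mark out a symmetric permutation matrix, so there are $0$, $2$ or $4$ charged vertices, and this number determines the pattern. Four charged vertices would form a $4$-cycle, with alternating charges. But the trace is a sum of five numbers $\pm2$, so is nonzero. Hence there are two charged vertices, as in $S_5$.

\emph{The core $S_6$.} The graph $\Gamma$ contains exactly two copies of $K_{3,3}$, joined by a perfect matching. If $\theta$ preserved one of them, there would be three mutually adjacent charged vertices, which is impossible. So $\theta$ exchanges them, and $A=\sm{M_1&H\\H^*&M_2}$, where $H$ has no zeros and $M_1,M_2$ are $3\times3$ monomial matrices. Each $M_m$ has a nonzero diagonal entry. So if one of them is diagonal, its three charges agree and it is $\pm I$. Since $HH^*=3I$ and $M_1H+HM_2=0$, the other is then $\mp I$. Thus both or neither are diagonal, giving the pattern of $S_6$ or $S_6'$.

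\emph{The core $S_7$.} The zeros of $A$ form the incidence relation of the projective plane over $\mathbb F_2$, and $\theta$ is a polarity of this plane. A polarity is given by a nondegenerate symmetric bilinear form on $\mathbb F_2^3$, and every such form has an orthonormal basis. So all polarities are conjugate, and $A$ has the pattern of $S_7$.
\end{proof}

\section{Proofs of Theorems \ref{T-all} and \ref{T-ring}}
By Section \ref{S-square}, the finite connected $R$-graphs with $A^2=4I$ are exactly those in Theorem \ref{T-ring}(i). They are cyclotomic. They are maximal by Lemma \ref{L-adm}, because all their vertices are full.

Let $G$ be any finite connected cyclotomic $R$-graph. By Proposition \ref{P-grow}, it lies either in one of the graphs of Theorem \ref{T-ring}, or in an infinite connected $R$-graph with $A^2=4I$. By Section \ref{S-square} the latter is a ladder, whose cells form an infinite path.

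In that case keep a finite stretch of the path, containing $G$ and the end cell if there is one. Choose it so that the last cell $X$ before each cut is disjoint from $G$ and is not the end cell. The block $A[X,Y]$ that crosses the cut is a $2\times2$ brick. Let $z$ be one of its columns, and replace the zero block $A[X,X]$ by $zz^*$. This is a brick over $R$ with the same column space. The result is a finite ladder over $R$ that contains $G$, and its square is $4I$.

So $G$ always lies in a graph of Theorem \ref{T-ring}, and equals it if $G$ is maximal. This proves Theorem \ref{T-ring}. For $R=\OO$ case (ii) is empty, as $\sqrt{4-|a|^2}\in\OO$. This proves Theorem \ref{T-all}.

\section{Eigenvalues in a larger interval}
We now prove Theorem \ref{T-gap}. As in \cite{MS2,GT}, the first step is to bound the order of a minimal noncyclotomic graph. We use the fact that, if every vertex has at most four neighbours, a ball of radius $4$ has at most $1+4+12+36+108=161$ vertices.

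\subsection{Reduction to graphs of bounded order}
\begin{lemma}\label{L-local}
Let $G$ be a finite connected $\OO$-graph in which every connected subgraph with at most $161$ vertices is cyclotomic. Then $G$ is cyclotomic.
\end{lemma}
\begin{proof}
We may assume that $G$ has more than $161$ vertices. By Lemma \ref{L-adm}, applied to small subgraphs, each vertex has at most four neighbours. Call two vertices \emph{twins} if they have the same set of neighbours. Call a vertex a \emph{tip} if all nonzero entries in its row have modulus $s$.

Given a vertex $v$, choose a connected subgraph $H$ with exactly $161$ vertices that contains the ball of radius $4$ about $v$. By Proposition \ref{P-grow} and Section \ref{S-square}, $H$ lies in a ladder. The cells that meet $H$ form a path or cycle of more than $80$ cells. Hence the twin classes of $H$ are its intersections with these cells, and the tips of $H$ are those of its vertices that form cells of size $1$ in the ladder.

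Let $u$ be equal or adjacent to $v$. Any twin of $u$, in $G$ or in $H$, is within distance $3$ of $v$, and so has all its neighbours in $H$. Thus $u$ has the same twins in $G$ as in $H$, and is a tip in $G$ exactly when it is one in $H$.

Apply this with $v$ in an arbitrary twin class $X$ of $G$. We find that, for each twin class $Y$ with $A[X,Y]\ne0$, this block has rank one. Its column space is spanned by a vector $z_{XY}$ whose entries have modulus $s$ if $X$ is a tip, and modulus $1$ otherwise. Moreover
\[
A[X,Y]=\gamma_{XY}z_{XY}z_{YX}^*\quad\text{with }|\gamma_{XY}|=1,\qquad
\sum_Y|z_{XY}^*x|^2\le2\|x\|^2\quad(x\in\mathbb C^X).
\]
Indeed the last sum involves at most two orthogonal vectors of length $s$, or at most two scalars of modulus $1$, or one scalar of modulus $s$.

For any vector $x$, with restrictions $x_X$ to the twin classes, it follows that
\[
|x^*Ax|\le\sum_{X,Y}|z_{XY}^*x_X|\,|z_{YX}^*x_Y|\le\sum_{X,Y}|z_{XY}^*x_X|^2\le2\|x\|^2,
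\]
the sums being over the nonzero blocks. The same argument applies to each conjugate of $A$.
\end{proof}

\subsection{Proof of Theorem \ref{T-gap}}
Put $n_0=161^2$, $\eps_0=2000^{-n_0}/5$ and $\eta=\eps_0/5$. A graph $G$ as in the theorem is $\eps_0$-cyclotomic, and so are its subgraphs. A connected subgraph with fewer than three vertices lies in one with three. So by Lemma \ref{L-local} we may assume that $G$ has between $3$ and $161$ vertices.

Starting from $G$, apply Lemma \ref{L-add} with $R=\OO$ repeatedly, for as long as there is an opening whose site is within distance $3$ of $G$. After $m\le n_0$ steps the graph is connected and $2000^m\eps_0$-cyclotomic, so it is admissible by Lemma \ref{L-adm}. All its vertices are within distance $4$ of $G$, so there are at most $n_0$ of them. Hence the process stops after fewer than $n_0$ steps, at an admissible graph $G'$.

By Lemma \ref{L-key} and the connectedness of $G$, either all the vertices of $G$ are full in $G'$, or none is.

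In the first case their rows in $G'$ are orthogonal and have length $2$, in every conjugate. As $A$ is a submatrix of the matrix formed by these rows, every conjugate of $A$ has norm at most $2$.

In the second case there is no opening of type (a) at these vertices. So each row of $A$ has either one nonzero entry, or two of weight $1$. Since $G$ is connected with at least three vertices, all nonzero entries have weight $1$. In each conjugate of $A$ the moduli in any row then add up to at most $2$, so again the norm is at most $2$.

Thus $A$ is cyclotomic, and Theorem \ref{T-gap} is proved.

\section{Final remarks}
\subsection{The hypotheses of Theorem \ref{T-gap}}
Robinson \cite{R} showed that a real interval of length greater than $4$ contains infinitely many complete sets of conjugate algebraic integers. For $\eta>0$, only finitely many of those in $[-2+\eta/2,2+\eta]$ consist of numbers $\zeta+\zeta^{-1}$. So the matrices $(a)$ and $\sm{0&a\\a&0}$ show that the theorem fails, for every $\eta>0$, with one or two rows.

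\subsection{The constant $\eta$}
The proof gives $\eta=10^{-90000}$, and we have not tried to optimise this. The tree $E_{10}$, of spectral radius $2.00659\ldots$, shows that $\eta<0.0066$. We do not know whether this tree is extremal over $\OO$, as it is over $\mathbb Z$.

\subsection{Rectangular matrices}
Let $B$ be any matrix over $\OO$, not necessarily square or Hermitian. All its conjugates have operator norm at most $2$ exactly when $\widehat B$ is cyclotomic. So Theorem \ref{T-all} describes these matrices too.

\end{document}
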